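\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\Rate}{\mathsf{R}}
\newcommand{\edges}{\mathsf{e}}
\newcommand{\verts}{\mathsf{v}}
\newcommand{\DKL}{\mathrm{D_{KL}}}

\begin{document}

\title[A short proof of the mean-field formula for upper tails]
{A short proof of the mean-field formula\\ for upper tails in sparse Erd\H{o}s--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cook and Dembo proved that the upper tail for the number of homomorphisms of a
fixed graph $H$ into $G(n,p)$ is given, to leading exponential order, by an
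entropic variational problem. We give a short and elementary proof of their
theorem. It consists of the chain rule for relative entropy, one Chernoff
bound, and the observation that joining $O(\log n)$ vertices to all others makes
the counting lemma multiplicative. It uses no regularity lemma, no covering,
no spectral estimate and no a priori bound on counts of subgraphs of $H$. For
$H$ of maximum degree $\Delta\ge2$ the proof works whenever
$n^{-1}\log n\ll p^\Delta\ll1$, which is wider than the original range.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The upper tail problem for homomorphism counts}

Let $H=(V,E)$ be a simple graph with $\verts$ vertices, $\edges\ge1$ edges and
maximum degree $\Delta$. Write $\cX_n$ for the set of weighted graphs on $[n]$,
that is, symmetric matrices in $[0,1]^{n\times n}$ with zero diagonal. The
\emph{homomorphism count} of $H$ in $X\in\cX_n$ is
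\[
\hom(H,X):=\sum_{\varphi:V\to[n]}\ \prod_{\{v,w\}\in E}X_{\varphi(v)\varphi(w)}.
\]
We identify ordinary graphs with their adjacency matrices. For
$G\sim G(n,p)$ and $u>0$, the upper tail problem \cite{JR02} asks for the
asymptotics of
\[
\UT_{n,p}(H,u):=-\log\pr\big(\hom(H,G)\ge(1+u)n^{\verts}p^{\edges}\big).
\]

The \emph{naive mean-field} prediction is that the cheapest way to produce this
event is to change the edge probabilities while keeping the edges independent.
Changing them from $p$ to $(X_{ij})$ has the entropic cost
\[
I_p(X):=\sum_{i<j}I_p(X_{ij}),\qquad
I_p(x):=x\log\frac xp+(1-x)\log\frac{1-x}{1-p},
\]
so the predicted value is
\[
\phi_{n,p}(H,u):=\inf\big\{I_p(X):X\in\cX_n,\
\hom(H,X)\ge(1+u)n^{\verts}p^{\edges}\big\}.
\]
Chatterjee and Varadhan \cite{CV11} confirmed the prediction for fixed $p$.
Chatterjee and Dembo \cite{ChD16}, and then Eldan \cite{Eld18}, allowed $p$ to
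decay as a small power of $n$. The main theorem of Cook and Dembo
\cite[Theorem 1.1]{CD20} confirms it for every $H$ in the range
\begin{equation}\label{range.CD}
n^{-1}\log n\ll p^{2\Delta_\star}\ll1,\qquad
2\Delta_\star:=\max_{\{v,w\}\in E}\big(\deg_H v+\deg_H w\big).
\end{equation}
The variational problem itself was solved in \cite{LZ17,BGLZ17} for connected
$H$ with $\Delta\ge2$ and $n^{-1/\Delta}\ll p\ll1$. We will not need the
solution.

\subsection{Results for homomorphism counts}

The purpose of this paper is to give a simple proof of the following statement.

\begin{theorem}[Main result]\label{thm:main}
Fix a simple graph $H$ with at least one edge, fix $u>0$, and set
$d:=\max\{\Delta,2\}$. If
\begin{equation}\label{range}
n^{-1}\log n\ll p^{d}\ll1,
\end{equation}
then
\begin{equation}\label{main}
\UT_{n,p}(H,u)=(1+o(1))\,\phi_{n,p}(H,u+o(1)).
\end{equation}
\end{theorem}

Since $d\le\Delta+1\le2\Delta_\star$, the range \eqref{range} contains
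\eqref{range.CD} for every $H$. Theorem~\ref{thm:main} therefore includes the
theorem of Cook and Dembo in full.

We deduce it from a pair of inequalities that hold at every density and every
level. With $H,n,p$ understood and $t>0$, put
\[
\Rate(t):=-\log\pr\big(\hom(H,G)\ge t\big),\qquad
\Phi(t):=\inf\{I_p(X):X\in\cX_n,\ \hom(H,X)\ge t\}.
\]

\begin{theorem}[Quantitative version]\label{thm:quant}
Let $n\ge4$ and $p,\eps\in(0,1)$, and set
\begin{equation}\label{def:k}
\theta:=(1-\eps)^{\edges},\qquad k:=\Delta+\lceil32\eps^{-2}\log n\rceil.
\end{equation}
Then for all $t>0$,
\begin{align}
\Rate(t)&\ge(1-\tfrac1n)\,\Phi(\theta t)-kn\log(1/p),\label{quant.LB}\\
(1-\tfrac1n)\,\Rate(t)&\le\Phi(t/\theta)+kn\log(1/p)+\log2.\label{quant.UB}
\end{align}
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:ideas} compares the argument with earlier ones and gives the
sources of its ingredients. The two lemmas on which it rests are stated in
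Section~\ref{sec:lemmas} and proved in Section~\ref{sec:lemma-proofs}.
Theorems~\ref{thm:quant} and~\ref{thm:main} are derived in
Sections~\ref{sec:quant} and~\ref{sec:main}. The only results used without
proof are the inequalities of Markov, Jensen, H\"older and Minkowski.

\subsection{Notation and conventions}

Asymptotic notation refers to $n\to\infty$, with $f\ll g$ meaning $f/g\to0$.
Implied constants may depend on $H$ and $u$. We take $0\log0=0$ and
$\inf\emptyset=-\log 0=\infty$.

The set of $\{0,1\}$-valued elements of $\cX_n$ is denoted by $\cA_n$, and
$\mu_p$ is the law of $G(n,p)$ on $\cA_n$. The relative entropy of a
probability measure $\nu$ on $\cA_n$ is
$\DKL(\nu\|\mu_p):=\sum_A\nu(A)\log(\nu(A)/\mu_p(A))$. For $X\in\cX_n$ and
$S,T\subseteq[n]$, not necessarily disjoint, we write
\[
X(S,T):=\sum_{i\in S,\,j\in T}X_{ij}.
\]

\section{Earlier proofs and the new ingredient}\label{sec:ideas}

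The proof in \cite{CD20} covers most of $\cA_n$ by convex sets and bounds the
measure of each through the minimax theorem. The covering comes from a spectral
regularity lemma, which needs Talagrand's concentration inequality, norm bounds
for sparse random matrices, and nets of low-rank matrices. A counting lemma,
proved by induction, shows that $\hom(H,\cdot)$ varies little on a set of the
covering, provided that the counts of subgraphs of $H$ are not too large there.
A second induction, on the tail estimate itself, supplies that proviso. Cook,
Dembo and Pham \cite{CDP24} replaced the spectral norm by cut-type norms, which
let them treat hypergraphs and reach $p\gg n^{-1/(\Delta+1)}$ for every graph.
Their proof also goes through a decomposition lemma, a covering, and a counting
lemma with a priori bounds on subgraph counts.

A different method, due to Harel, Mousset and Samotij \cite{HMS22}, combines a
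high-moment estimate with an enumeration of the small subgraphs of $K_n$ that
can cause the deviation. It has been carried out for the number of copies of a
connected graph $H$, in \cite{HMS22,BB23} when $H$ is regular and in
\cite{BK25,CHMS26} when it is irregular. These works cover
$p\gg n^{-1/\Delta}$ and also sparser regimes, which
Theorem~\ref{thm:main} does not reach. The enumeration requires a detailed
analysis of the structure of $H$. Our contribution is the simplicity of the
proof, not a record for the range of $p$.

We condition $G$ on the tail event, reveal its edges one at a time, and record
the conditional probability of each edge just before it is revealed. This gives
a random $Q\in\cX_n$ whose expected cost $\E I_p(Q)$ is \emph{exactly} minus
the logarithm of the tail probability. The device is the starting point of the
weak convergence approach to large deviations \cite{DE97}. The closest
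precedent is the work of Dupuis and Medvedev \cite[Section 5]{DM22}, who used
the same matrix $Q$ to prove a large deviation principle for \emph{dense}
random graphs in the cut metric. Other entropic proofs of mean-field bounds are
those of Augeri \cite{Aug21}, by transportation, and of Kozma and Samotij
\cite{KS23}, for lower tails.

What remains is to show that $Q$ has nearly as many homomorphisms as the
conditioned graph, and here sparsity is the obstacle. We remove it by planting
in both a \emph{hub} of $O(\log n)$ vertices joined to everything. Hubs are
familiar from \cite{LZ17,BGLZ17} as near-minimizers of the variational problem.
Ours is much smaller and its cost is negligible. Its role is to turn additive
errors into relative ones. The result is a counting lemma
(Lemma~\ref{lem:counting}) that does not mention $p$ and assumes nothing about
subgraph counts. This use of a hub appears to be new.

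The other ingredients are known. The exponential martingale bound is standard
(see \cite{Fre75}). Replacing one edge of $H$ at a time is how the classical
counting lemma is proved \cite[Chapter 10]{Lov12}. Cut discrepancies with a
tolerance depending on the sizes of the sets appear in \cite{CDP24}. The crude
bound on $\phi_{n,p}$ in Lemma~\ref{lem:rough} follows \cite{LZ17} and
\cite[Section 6.1]{CD20}. We prove all of these below.

\section{Sampling and counting lemmas}\label{sec:lemmas}

In Sections~\ref{sec:lemmas}--\ref{sec:quant} we fix $n\ge4$ and
$p,\eps\in(0,1)$, and take $\theta$ and $k$ as in \eqref{def:k}.

\subsection{Motivation from triangle counts}

The homomorphism count of the triangle in a graph $A$ is $\sum_zA(N_z,N_z)$,
where $N_z$ is the neighborhood of $z$. A Chernoff bound will let us replace
$A(N_z,N_z)$ by $Q(N_z,N_z)$, with a small relative error and an additive error
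of order $|N_z|\log n$. The additive error is harmless if the average degree
inside $N_z$ is a large multiple of $\log n$. This may fail for $A$. But once
$k$ vertices are joined to everything, the average degree inside every
neighborhood is at least $k-2$, whatever $A$ was. The same remark applies to
common neighborhoods, and so to any $H$.

\subsection{Statement of the lemmas}

For $X,Y\in\cX_n$, say that $X$ \emph{approximates} $Y$ if
\begin{equation}\label{approx}
|X(S,T)-Y(S,T)|\le\frac\eps2\,Y(S,T)+\frac{8\log n}{\eps}\,(|S|+|T|)
\qquad\text{for all }S,T\subseteq[n].
\end{equation}
Fix any ordering of the pairs $f=\{i,j\}$ of distinct elements of $[n]$.

\begin{lemma}[Sampling lemma]\label{lem:sampling}
Let $A$ be a random element of $\cA_n$ with an arbitrary law $\nu$, and define
a random $Q\in\cX_n$ by
\[
Q_f:=\pr\big(A_f=1\,\big|\,(A_{f'})_{f'<f}\big).
\]
Then $\E I_p(Q)=\DKL(\nu\|\mu_p)$, and $A$ approximates $Q$ with probability at
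least $1-1/n$.
\end{lemma}

For $X\in\cX_n$, let $X^+\in\cX_n$ be obtained by raising $X_{ij}$ to $1$
whenever $i\ne j$ and $\min\{i,j\}\le k$. This affects at most $kn$ pairs.
Since $I_p\ge0$ and $I_p(1)=\log(1/p)$,
\begin{equation}\label{hub}
\hom(H,X^+)\ge\hom(H,X),\qquad I_p(X^+)\le I_p(X)+kn\log(1/p).
\end{equation}

\begin{lemma}[Counting lemma with a hub]\label{lem:counting}
If $X$ approximates $Y$, then
\[
(1-\eps)^{\edges}\hom(H,Y^+)\le\hom(H,X^+)\le(1+\eps)^{\edges}\hom(H,Y^+).
\]
\end{lemma}

\section{Proof of the sampling and counting lemmas}\label{sec:lemma-proofs}

\subsection{Proof of Lemma~\ref{lem:sampling}}

Factoring $\nu(A)$ into successive conditional probabilities gives, almost
surely,
\[
\log\frac{\nu(A)}{\mu_p(A)}
=\sum_f\Big[A_f\log\frac{Q_f}{p}+(1-A_f)\log\frac{1-Q_f}{1-p}\Big].
\]
Given the entries before $f$, the term indexed by $f$ has mean $I_p(Q_f)$.
Taking expectations proves the first claim.

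For the second, fix nonempty $S,T\subseteq[n]$; if either set is empty then
\eqref{approx} is trivial. There are constants $c_f\in\{0,1,2\}$ such that
$X(S,T)=\sum_fc_fX_f$ for all $X\in\cX_n$. For $|s|\le1$ we have
$e^s-1\le s+s^2$, so
\[
\E\big[e^{sA_f}\,\big|\,(A_{f'})_{f'<f}\big]=1+Q_f(e^s-1)\le e^{(s+s^2)Q_f}.
\]
Take $s=\lambda c_f$ with $\lambda=\pm\eps/4$, and note that
$s^2\le2\lambda^2c_f$. Since $Q_f$ is determined by the entries before $f$, we
can integrate out the entries from last to first to get
\[
\E\exp\Big(\lambda\big(A(S,T)-Q(S,T)\big)-2\lambda^2Q(S,T)\Big)\le1.
\]
By Markov's inequality, the exponent exceeds $2(|S|+|T|)\log n$ with
probability at most $n^{-2(|S|+|T|)}$. If this happens for neither sign of
$\lambda$, then dividing by $\eps/4$ gives the inequality in \eqref{approx} for
$(X,Y)=(A,Q)$ and this $S,T$. There are at most $n^m$ sets of size $m$, so the
probability that $A$ does not approximate $Q$ is at most
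\[
2\Big(\sum_{m\ge1}n^m\,n^{-2m}\Big)^2=\frac2{(n-1)^2}\le\frac1n,
\]
as $n\ge4$. \qed

\subsection{Proof of Lemma~\ref{lem:counting}}

We may assume $k<n$, since otherwise $X^+=Y^+$. Call a vector $a\in[0,1]^n$
\emph{full} if $a_i=1$ for at least $k-\Delta+1$ indices $i\in[k]$. We claim
that for all full $a,b$,
\begin{equation}\label{bilinear}
(1-\eps)\,a^{\mathsf T}Y^+b\le a^{\mathsf T}X^+b\le(1+\eps)\,a^{\mathsf T}Y^+b.
\end{equation}
The identity $a=\int_0^1\mathbf 1_{\{i:\,a_i\ge s\}}\,ds$ writes a full vector
as an average of full indicator vectors. By bilinearity, we may therefore take
$a=\mathbf 1_S$ and $b=\mathbf 1_T$. In $Y^+$, each $j\in T$ is joined with
weight $1$ to every vertex of $(S\cap[k])\setminus\{j\}$, so
$Y^+(S,T)\ge(k-\Delta)|T|$. Likewise $Y^+(S,T)\ge(k-\Delta)|S|$. Averaging the
two and recalling \eqref{def:k},
\[
Y^+(S,T)\ge\frac{16\log n}{\eps^2}\,(|S|+|T|).
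\]
The matrices $X^+$ and $Y^+$ agree on their first $k$ rows and columns. Hence
\eqref{approx}, applied to $S'=S\setminus[k]$ and $T'=T\setminus[k]$, gives
\begin{align*}
|X^+(S,T)-Y^+(S,T)|&=|X(S',T')-Y(S',T')|\\
&\le\frac\eps2\,Y^+(S,T)+\frac{8\log n}{\eps}\,(|S|+|T|)\le\eps\,Y^+(S,T).
\end{align*}
This proves \eqref{bilinear}.

Now label each edge $\{y,z\}$ of $H$ with a matrix $M^{yz}\in\{X^+,Y^+\}$, and
consider the mixed count
\[
N:=\sum_{\varphi:V\to[n]}\ \prod_{\{y,z\}\in E}M^{yz}_{\varphi(y)\varphi(z)}.
\]
Single out an edge $\{v,w\}$ and fix the values of $\varphi$ on
$V\setminus\{v,w\}$. The sum over $\varphi(v)$ and $\varphi(w)$ equals
$c\cdot a^{\mathsf T}M^{vw}b$, where $c\ge0$ is the product over the edges
disjoint from $\{v,w\}$, and
\[
a_i=\prod_{z\ne w:\,\{v,z\}\in E}M^{vz}_{i\,\varphi(z)},\qquad
b_j=\prod_{z\ne v:\,\{w,z\}\in E}M^{wz}_{j\,\varphi(z)}.
\]
For $i\in[k]$ we have $a_i=1$ unless $i$ is one of the at most $\Delta-1$
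values $\varphi(z)$ in the product. So $a$ is full, and similarly $b$ is full.
None of $a,b,c$ depends on the label of $\{v,w\}$. By \eqref{bilinear},
changing that label from $Y^+$ to $X^+$ replaces $N$ by a number between
$(1-\eps)N$ and $(1+\eps)N$. Starting with all labels equal to $Y^+$ and
changing them one at a time proves the lemma. \qed

\section{Proof of Theorem~\ref{thm:quant}: Bounds at finite $n$}\label{sec:quant}

Let $\cU:=\{A\in\cA_n:\hom(H,A)\ge t\}$, so that $\Rate(t)=-\log\mu_p(\cU)$.
The two bounds come from two choices of $\nu$ in Lemma~\ref{lem:sampling}.

\subsection{Lower bound}

We may assume that $\cU$ is nonempty. Take $\nu=\mu_p(\,\cdot\mid\cU)$, for
which $\DKL(\nu\|\mu_p)=\Rate(t)$. Whenever $A$ approximates $Q$,
\eqref{hub} and Lemma~\ref{lem:counting} give
\[
t\le\hom(H,A)\le\hom(H,A^+)\le(1+\eps)^{\edges}\hom(H,Q^+)\le\theta^{-1}\hom(H,Q^+),
\]
and so $I_p(Q^+)\ge\Phi(\theta t)$. By Lemma~\ref{lem:sampling} and
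\eqref{hub},
\[
(1-\tfrac1n)\,\Phi(\theta t)\le\E I_p(Q^+)\le\E I_p(Q)+kn\log(1/p)
=\Rate(t)+kn\log(1/p).
\]
This is \eqref{quant.LB}.

\subsection{Upper bound}

Let $X\in\cX_n$ satisfy $\hom(H,X)\ge t/\theta$. Take $\nu$ to be the law of
the graph $A$ whose edges are independent with probabilities $X^+_f$. Then
$Q=Q^+=X^+$ and $A=A^+$ almost surely. Whenever $A$ approximates $Q$,
Lemma~\ref{lem:counting} gives $\hom(H,A)\ge\theta\hom(H,X^+)\ge t$. Thus
$\nu(\cU)\ge1-1/n$. Jensen's inequality for $x\log x$, applied on $\cU$ and on
its complement, yields
\begin{align*}
I_p(X^+)=\DKL(\nu\|\mu_p)
&\ge\nu(\cU)\log\frac{\nu(\cU)}{\mu_p(\cU)}
   +\nu(\cU^c)\log\frac{\nu(\cU^c)}{\mu_p(\cU^c)}\\
&\ge\nu(\cU)\,\Rate(t)-\log2\ \ge\ (1-\tfrac1n)\,\Rate(t)-\log2.
\end{align*}
Bounding $I_p(X^+)$ by \eqref{hub} and taking the infimum over $X$ gives
\eqref{quant.UB}. \qed

\section{Proof of Theorem~\ref{thm:main}: The sparse regime}\label{sec:main}

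It remains to check that the cost $kn\log(1/p)$ of the hub is negligible under
\eqref{range}.

\subsection{A preliminary lemma}

\begin{lemma}\label{lem:rough}
For all $n$, all $p\in(0,1)$ and all $u>0$,
\[
\phi_{n,p}(H,u)\ge\tfrac14\big((1+u)^{1/\edges}-1\big)^d\,n^2p^d\log(1/p).
\]
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_m\ge0$ be functions of finitely many independent random
variables, with each variable entering at most $d$ of the functions. Then
$\E\prod_jg_j\le\prod_j(\E g_j^d)^{1/d}$. This is a case of Finner's inequality
\cite{Fin92}, and it follows by integrating out the variables one at a time.
Indeed, H\"older's inequality in a variable $\xi$ replaces each $g_j$ involving
$\xi$ by $(\E_\xi\, g_j^d)^{1/d}$, which leaves $\E g_j^d$ unchanged.

Suppose that $\hom(H,X)\ge(1+u)n^{\verts}p^{\edges}$. Put
$U_{ij}:=\max\{X_{ij}-p,0\}$ and
$\|X\|_d:=(n^{-2}\sum_{i,j}X_{ij}^d)^{1/d}$. Apply the inequality above to the
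functions $X_{\varphi(v)\varphi(w)}$, $\{v,w\}\in E$, with the $\varphi(v)$
independent and uniform in $[n]$. Together with Minkowski's inequality, it
gives
\begin{equation}\label{norm}
(1+u)^{1/\edges}p\le\big(n^{-\verts}\hom(H,X)\big)^{1/\edges}
\le\|X\|_d\le p+\|U\|_d.
\end{equation}
For $p\le x<1$ we have $I_p'(x)\ge\log(x/p)\ge(x-p)\log(1/p)$, the second step
by concavity of the logarithm on $[p,1]$. Integrating from $p$ shows that
$I_p(X_{ij})\ge\frac12U_{ij}^2\log(1/p)$. As $U_{ij}\in[0,1]$ and $d\ge2$,
summing over $i<j$ gives $I_p(X)\ge\frac14n^2\|U\|_d^d\log(1/p)$. The lemma
now follows from \eqref{norm}.
\end{proof}

\subsection{Conclusion of the proof}

Apply Theorem~\ref{thm:quant} with
\[
t=(1+u)n^{\verts}p^{\edges},\qquad \eps=\Big(\frac{\log n}{np^d}\Big)^{1/3}.
\]
By \eqref{range} we have $1/n\le\eps=o(1)$. Also $\theta=1-O(\eps)$ and
$k=O(\eps^{-2}\log n)=O(\eps np^d)$. By Lemma~\ref{lem:rough},
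\[
kn\log(1/p)+\log2=O\big(\eps\,n^2p^d\log(1/p)\big)=O(\eps)\cdot\phi_{n,p}(H,u/2).
\]
Since $\phi_{n,p}(H,\cdot)$ is nondecreasing, \eqref{quant.LB} and
\eqref{quant.UB} show that for some $C=C(H,u)$ and all large $n$,
\begin{equation}\label{twosided}
(1-C\eps)\,\phi_{n,p}(H,u-C\eps)\le\UT_{n,p}(H,u)
\le(1+C\eps)\,\phi_{n,p}(H,u+C\eps).
\end{equation}
This is \eqref{main}, in the two-sided sense in which it is proved in
\cite{CD20}.

To obtain \eqref{main} as a literal equality, let $J$ be the adjacency matrix
of the complete graph. The nondecreasing function $\Phi$ is continuous on
$(0,\hom(H,J))$. It is left-continuous because $\cX_n$ is compact. It is
right-continuous because moving a minimizer slightly towards $J$ makes the
constraint strict: along that segment the count is a nondecreasing polynomial
ending at $\hom(H,J)$. Since $t=o(\hom(H,J))$, the intermediate value theorem
and \eqref{twosided} give $\eta\in[-C\eps,C\eps]$ with
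$\UT_{n,p}(H,u)=(1+\eta)\,\phi_{n,p}(H,u+\eta)$. \qed

\end{document}
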